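\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\trop}{\operatorname{Trop}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\tsum}{{\textstyle\sum}}
\newcommand{\tprod}{{\textstyle\prod}}

\begin{document}

\title{Links of tropical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $X\subset(\CC^*)^n$ be a closed, irreducible subvariety of dimension $d$.
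The directions in which $X$ goes to infinity form a rational polyhedral fan
$\trop(X)\subset\RR^n$ of pure dimension $d$, the {\it tropical variety}
of $X$ \cite{Ber71, BG84}. It is the cone over its {\it link}
$$
L(X):=\trop(X)\cap S^{n-1},
$$
also known as the logarithmic limit set of $X$.

If $d\geq 2$ then the link is connected; see \cite{CP12, MY22} for this and
for sharper statements about how its facets meet.
In many examples it is homotopy equivalent to a bouquet of $(d-1)$-spheres.
This holds for complements of hyperplane arrangements \cite{AK06}
and for matrices of rank $\leq 2$ \cite{MY09}.
Hacking proved that the reduced rational homology of $L(X)$ is concentrated in
degree $d-1$ whenever $X$ is {\it sch\"on} (Definition \ref{trop.defn}) and the
positive dimensional strata of a tropical compactification are connected
\cite[Thm.2.5]{Hac08}. He also recorded the conjecture that every link is a
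bouquet of $(d-1)$-spheres, adding that he expected it to be false
\cite[Rem.2.11]{Hac08}. A counterexample, a sch\"on 3-fold in $(\CC^*)^8$,
was found recently by Hiatt, Simpson, Wang and Wu \cite{HSWW26}.

This leaves the question of which homotopy types do occur.
We answer it in every dimension, up to the number of top dimensional spheres.
Connectedness turns out to be the only restriction, even if $X$ is sch\"on and
is embedded by all of its units, so that $L(X)$ is an invariant of
the variety $X$ itself.

\begin{thm}\label{link.thm}
Fix $d\geq 2$ and a connected finite cell complex $T$ of dimension $\leq d-1$.
There is a smooth, irreducible, very affine variety $X$ of dimension $d$,
sch\"on in its intrinsic torus, whose link $L(X)$ is homotopy equivalent to
$$
T\vee S^{d-1}\vee\cdots\vee S^{d-1}.
$$
\end{thm}

In particular, every finitely presented group is the fundamental group of the
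link of a very affine 3-fold. Some top homology is unavoidable, since the
balancing condition gives a nonzero class in $H_{d-1}\bigl(L(X),\QQ\bigr)$.

Over the field $\KK$ of complex Puiseux series, $\trop(X)$ is no longer a cone,
and one can ask about its own homotopy type.
It is a connected polyhedral complex of dimension $d$ \cite{BG84, EKL06}.
For curves, every connected graph occurs up to homotopy; see \cite{CFPU16}.
Here the answer in higher dimensions is exact, and also easier to prove.

\begin{thm}\label{puiseux.thm}
Fix $d\geq 1$ and a connected finite cell complex $T$ of dimension $\leq d$.
There is a complement $X$ of a hyperplane arrangement in $\PP^d_{\KK}$
and a closed embedding of $X$ into a torus such that
$\trop(X)$ is homotopy equivalent to $T$.
\end{thm}

The link of a sch\"on variety is an image of the dual complex of its boundary
\cite{Hac08, HKT09}. Two boundary divisors have the same image if every unit
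has the same order along both. We use this to fold a contractible part of
the dual complex onto $T$. (Simpson obtained irreducible singular varieties with
arbitrary fundamental group by gluing a simply connected variety to itself
\cite{Sim11}. In our case only the tropicalization is glued, and the variety
stays smooth.)

The difficulty is that there must be enough units to embed $X$.
Their zeros and poles are further boundary divisors, and each of these is the
vertex of a cone over the strata that it meets. General ample divisors
would thus destroy all the topology that the folding has created.
We use instead hyperplanes in a degeneration of $\PP^{d-1}$, and we fold only a
long, thin subcomplex that each hyperplane meets in one short stretch.
Finally we twist the construction by line bundles on an elliptic curve,
which removes the units that are not compatible with the folding.
The result is the following.

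\begin{thm}\label{fold.thm}
Fix $m\geq 1$ and a connected finite simplicial complex $T$ of
dimension $\leq m$. There is a smooth, irreducible, very affine variety $X$ of
dimension $m+1$, sch\"on in its intrinsic torus, such that $L(X)$ is homeomorphic
to the space $\tilde K\cup_\phi Q$ obtained from simplicial complexes
$R\subset\tilde K$ and $Q$ by gluing along a simplicial map $\phi:R\to Q$, where
\begin{enumerate}
\item $\tilde K$ is homotopy equivalent to a bouquet of $m$-spheres,
\item $R$ is contractible and
\item $Q$ is homotopy equivalent to $T\vee S^m\vee\cdots\vee S^m$.
\end{enumerate}
\end{thm}

Since $R$ is contractible, $\tilde K\cup_\phi Q$ is homotopy equivalent to
$\tilde K\vee Q$. Every finite cell complex is homotopy equivalent to a finite
simplicial complex of the same dimension \cite[2C.5]{Hat02}, so
Theorem \ref{fold.thm} implies Theorem \ref{link.thm}.

\begin{say}[Open problems]\label{open.say}{\ }

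(\ref{open.say}.1) The number of spheres in Theorem \ref{link.thm} is large and
we have no control over it. What is the smallest number that works for a given $T$?

(\ref{open.say}.2) Our examples are birational to the product of an
elliptic curve and $\PP^{d-1}$. There are rational examples as well
(\ref{rational.say}), but they are not embedded in their intrinsic tori.
Can one have both properties?

(\ref{open.say}.3) The embedding in Theorem \ref{puiseux.thm} is not
claimed to be sch\"on or intrinsic. Does the theorem hold with these
additional requirements?
\end{say}

\begin{defn}[Tropical varieties]\label{trop.defn}
Let $\TT$ be a torus with character lattice $M$ and set
$N:=\operatorname{Hom}(M,\ZZ)$. For a closed subvariety $X\subset\TT$,
defined over $\CC$ or over $\KK$, the set $\trop(X)\subset N_{\RR}$ is the
closure of the image of $X(\KK)$ under the valuation map $\TT(\KK)\to N_{\QQ}$.

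A subvariety $X\subset \TT$ over $\CC$ is {\it sch\"on} if there is a toric variety
$Y\supset\TT$ such that the closure $\bar X\subset Y$ is complete and the
multiplication map $\TT\times\bar X\to Y$ is smooth and surjective.
In this case $\trop(X)$ is the support of the fan of $Y$; see
\cite{Tev07} or \cite[Thm.2.4]{Hac08}.

A variety is {\it very affine} if it has a closed embedding into a torus.
It then also embeds into its {\it intrinsic torus}, whose character lattice is
$\OO(X)^*/\CC^*$. This embedding is unique up to translation.
\end{defn}

\begin{defn}[Nerves]\label{nerve.defn}
Let $W$ be a smooth variety and $\{B_v:v\in V\}$ smooth, possibly disconnected
divisors whose sum $B$ is reduced and has simple normal crossings.
For $I\subset V$ set
$$
B_I:={\textstyle\bigcap_{v\in I}}B_v\quad\mbox{and}\quad
B_I^\circ:=B_I\setminus{\textstyle\bigcup_{v\notin I}}B_v .
$$
The sets $I$ with $B_I\neq\emptyset$ are the faces of a simplicial complex,
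the {\it nerve} of the $B_v$. We count $I=\emptyset$ as a face.

If every nonempty $B_I$ is irreducible then the nerve is the usual dual complex
of $B$. We need the following invariance property \cite{Thu07, Pay13}.
Let $W'\to W$ be a proper birational morphism of smooth varieties that is an
isomorphism over $W\setminus B$, and assume that the reduced preimage $B'$ of $B$
is a simple normal crossing divisor. Then the dual complexes of $B$ and $B'$
are homotopy equivalent.
\end{defn}

We identify links using a variant of the geometric tropicalization of
\cite[Sec.2]{HKT09}; see also \cite{LQ11}.

\begin{prop}\label{embed.prop}
Let $\bar X$ be a smooth, complete, irreducible variety, $\{B_v:v\in V\}$
divisors as in (\ref{nerve.defn}) and $K$ their nerve. Set $X:=\bar X\setminus B$.
Let $M\subset\OO(X)^*/\CC^*$ be the group of those units $f$ that have, for each $v$,
the same order $\ord_v f$ along all components of $B_v$. Assume the following.
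\begin{enumerate}
\item For every face $I$, the map $(\ord_v)_{v\in I}:M\to\ZZ^I$ is surjective.
\item The map $\xi\mapsto\sum_v\xi_v\ord_v\in N_{\RR}$ is injective on
the set of those $\xi\in\RR^V_{\geq 0}$ whose support is a face.
\item For every face $I$, the units in $M$ that have order $0$ along each
$B_v$, $v\in I$, separate the points and the tangent vectors of $B^\circ_I$.
\end{enumerate}
Then $M$ embeds $X$ as a sch\"on subvariety of a torus
and $L(X)$ is homeomorphic to $K$.
\end{prop}

Proof. By (1), for each face $I$ the vectors $\{\ord_v:v\in I\}$ span a unimodular
cone in $N_{\RR}$. By (2) these cones form a fan whose link is $K$.
Let $Y$ be its toric variety, with orbits $O_I$ and charts
$Y_I\cong\Aff^I\times O_I$.

Lift $M$ to a subgroup of $\OO(X)^*$. The characters that are regular on $Y_I$
are regular on $\bar X\setminus\bigcup_{v\notin I}B_v$, so we get a morphism
$\bar X\to Y$. The coordinates of $\Aff^I$ pull back to local equations of the
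$B_v$, $v\in I$. Thus $B_I^\circ$ is the preimage of $O_I$ and the morphism is
transversal to every orbit. By (3) it is an injective immersion, hence a closed
embedding. The multiplication map is smooth by transversality, and it is
surjective since $\bar X$ meets every orbit. \qed

\medskip

The combinatorial part of the proof of Theorem \ref{fold.thm} is in
(\ref{hat.say}--\ref{functions.prop}). The variety $X$ is constructed in
(\ref{variety.say}) and its link is computed in (\ref{units.say}--\ref{end.say}).

\begin{say}[Hat functions]\label{hat.say}
We use coordinates $x_1,\dots,x_m$ on $\RR^m$, and every point is given an extra
coordinate $x_0:=0$. The hyperplanes $(x_i-x_j=k)$, where $0\leq i<j\leq m$ and
$k\in\ZZ$, cut out the {\it standard triangulation} of $\RR^m$. It is unimodular.
Its simplices are the chains in $\ZZ^m$, for the coordinatewise order, whose
largest and smallest elements differ by a vector in $\{0,1\}^m$.

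For $a\in\ZZ^{m+1}$ set
$$
g_a(x):=\min_{0\leq i\leq m}(x_i-a_i).
$$
This function is affine on each simplex. For $b\in\ZZ^m$, let $h_b$ be the function
that is affine on each simplex, equals 1 at $b$ and vanishes at all
other lattice points. Writing $1_J$ for the characteristic vector of
$J\subset\{0,\dots,m\}$, we have
$$
h_b=\tsum_J(-1)^{m+1-|J|}\, g_{b-1_J}.
\eqno{(\ref{hat.say}.1)}
$$
This is the difference formula for the linear box spline; cf.\ \cite{BHR93}.
To check it, we may assume that $b=0$. For $c\ll 0$ the number $g_{-1_J}(x)-c$
is the length of the set of those $u\geq c$ that satisfy $u<x_i+1_J(i)$ for every $i$.
By inclusion-exclusion, the right hand side of (\ref{hat.say}.1) is therefore the
length of $\bigcap_i[x_i,x_i+1)$. This is 1 at the origin and 0 at all other
lattice points.
\end{say}

\begin{say}[The ribbon]\label{ribbon.say}
Let $e_1,\dots,e_m$ be the unit vectors. Consider the lattice path
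$q_0=0,q_1,q_2,\dots$ whose steps are
$$
e_1,e_2,\dots,e_m,\quad e_2,\dots,e_m,\quad\dots,\quad e_{m-1},e_m,\quad e_m,
$$
repeated with period $\lambda:=m(m+1)/2$. Thus
$q_{k+\lambda}=q_k+(1,2,\dots,m)$. The {\it ribbon} $R=R_n$ is the full subcomplex
of the standard triangulation with vertices $q_0,\dots,q_n$.
We choose $n$ in (\ref{folding.say}).

For $k<l$, the points $q_k,q_l$ are adjacent iff no step between them is repeated.
If so, then $l-k\leq m$ and $q_k,\dots,q_l$ span a simplex. Hence the link of
$q_n$ in $R_n$ is a nonempty simplex and $R_n$ collapses onto $R_{n-1}$.
So $R$ is contractible. Note also that $q_k,\dots,q_{k+m}$ span an $m$-simplex
whenever $\lambda$ divides $k$.

Call $b\in\ZZ^m$ {\it near} if it is equal or adjacent to a vertex of $R$. Set
$$
A:=\bigl\{b-1_J:\ b \mbox{ is near},\ J\subset\{0,\dots,m\}\bigr\}
\quad\mbox{and}\quad w:=2(m+3)\lambda.
$$
It is important that $w$ does not depend on $n$. A set of vertices of $R$ is called
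{\it short} if any two of their indices differ by at most $w$.
The following sets are short.
\begin{enumerate}
\item The vertices of $R$ that are adjacent to a given lattice point.
\item For a given $a\in A$, the vertices $q_l$ such that the minimum in
$g_a(q_l)$ is attained at least twice.
\end{enumerate}
The first claim holds since the coordinates of $q_l$ add up to $l$, and the
coordinate sums of adjacent points differ by at most $m$.

For the second, write $a=b-1_J$ where $b$ is equal or adjacent to $q_k$.
If the minimum in $g_a(q_l)$ is attained at $i\neq j$, then the $i$th and $j$th
coordinates of $q_l-q_k$ differ by at most 2. Set
$\nu:=\lfloor|l-k|/\lambda\rfloor$. Up to sign, $q_l-q_k$ is the sum of
$\nu\cdot(1,\dots,m)$ and a vector with entries in $[0,m]$. Thus
$\nu|i-j|\leq m+2$, which gives $|l-k|<w/2$.
\end{say}

\begin{say}[Folding the ribbon]\label{folding.say}
First we make room in $T$. Let $T^+$ be the complex whose vertices are the pairs
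$(v,i)$, where $v$ is a vertex of $T$ and $0\leq i\leq 2w$.
A set of pairs is a simplex iff their first entries lie in a simplex of $T$.
Let $Q$ be the $m$-skeleton of $T^+$. Every simplex of $Q$ is contained in an
$m$-simplex.

We can build $Q$ from $T=T\times\{0\}$ by adding the vertices $(v,i)$ one at a time.
At each step we attach a cone over the $(m-1)$-skeleton of the closed star of
$(v,0)$ in the complex built so far. Since the star is contractible, this
skeleton is homotopy equivalent to a bouquet of $(m-1)$-spheres and the attaching
map is null homotopic. This proves (\ref{fold.thm}.3).

We claim that, for suitable $n$, there is a simplicial map $\phi:R\to Q$ such that
\begin{enumerate}
\item every simplex of $Q$ is the image of a simplex of $R$ and
\item $\phi$ is injective on every short set of vertices.
\end{enumerate}

We write $\phi(q_k)=(v_k,i_k)$ and assemble the sequence $v_0,\dots,v_n$ from
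blocks and runs. There is one {\it block} for each $m$-simplex of $Q$;
it lists the first entries of its $m+1$ vertices.
A {\it run} consists of more than $w$ copies of one vertex of $T$.
Each block is preceded and followed by a run of one of its own entries.
Since $T$ is connected, we can join these pieces by further runs so that the vertices
of consecutive runs are equal or adjacent. We adjust the lengths of the runs so that
each block starts at a multiple of $\lambda$.
Then any $m+1$ consecutive $v_k$ lie in a simplex of $T$.

On a block, choose the $i_k$ so that the pairs $(v_k,i_k)$ are the vertices of the
corresponding simplex of $Q$. This gives (1). Choose the remaining $i_k$ one by one,
each different from the at most $2w$ values already chosen at distance $\leq w$.
Distinct blocks are more than $w$ apart, so (2) holds.
Every simplex of $R$ involves only some $m+1$ consecutive indices,
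hence $\phi$ is simplicial.
\end{say}

\begin{say}[A toric degeneration of $\PP^m$]\label{fan.say}
Let $\Omega:=\RR^m\times\RR_{\geq0}$, with coordinates $(x,s)$, and identify $\RR^m$
with the slice $(s=1)$. Extend $g_a$ to $\Omega$ by
$g_a(x,s):=\min_i(x_i-a_is)$, and extend $h_b$ using (\ref{hat.say}.1).

Subdivide $\Omega$ according to the set of indices at which the minimum in $g_a$ is
attained, for every $a\in A$. We get a fan $\Sigma_0$. Since $0\in A$, it refines
the fan of $\PP^m\times\Aff^1$, and the two fans agree on $(s=0)$.
(The corresponding degeneration is the normalization of a Mustafin variety
\cite{CHSW11}.)

Let $\Delta$ be an $m$-simplex of the standard triangulation that contains a vertex
of $R$. The cone over $\Delta$ lies in a cone $\sigma\in\Sigma_0$. The vertices $b$ of
$\Delta$ are near, so the $h_b$ are linear on $\sigma$ by (\ref{hat.say}.1).
They are nonnegative, and on $\Delta$ they are the barycentric coordinates.
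Hence $\sigma$ is exactly the cone over $\Delta$.

Choose a unimodular refinement $\Sigma$ of $\Sigma_0$ that keeps all unimodular
cones of $\Sigma_0$ \cite[11.1.9]{CLS11}. Then the cones of $\Sigma$ that
contain $q_k$ are the cones over the standard simplices that contain $q_k$,
and $h_{q_k}$ vanishes on all other cones.
The toric variety $Z$ of $\Sigma$ is smooth, and $Z\to\PP^m\times\Aff^1$ is a
proper birational morphism that is an isomorphism over $\Aff^1\setminus\{0\}$.

A function $g$ on $\Omega$ {\it descends} if $g(q_k)=g(q_l)$ whenever
$\phi(q_k)=\phi(q_l)$. Let $\Phi$ be the group of those integral linear combinations
of $x_1,\dots,x_m,s$ and $\{g_a:a\in A\}$ that descend.
By (\ref{hat.say}.1) it contains the following functions.
\begin{enumerate}
\item $h_b$, where $b$ is near but is not a vertex of $R$.
\item $h_v:=\sum_{\phi(q_k)=v}h_{q_k}$, where $v$ is a vertex of $Q$.
\item $\chi-\sum_k\chi(q_k)h_{q_k}$, where $\chi$ is an integral linear function.
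\end{enumerate}

Let $V^{\rm tor}$ be the set of rays of $\Sigma$, with the rays through $q_k$ and
$q_l$ identified if $\phi(q_k)=\phi(q_l)$. Each point of $\Omega$ is a unique
nonnegative combination of the primitive generators of a cone of $\Sigma$.
The coefficients define a map $\beta:\Omega\to\RR^{V^{\rm tor}}$.
\end{say}

\begin{prop}\label{functions.prop} With the above notation,
\begin{enumerate}
\item every integral linear function on a cone $\sigma\in\Sigma$ is the
restriction of a function in $\Phi$ and
\item if $g(\omega)=g(\omega')$ for every $g\in\Phi$ then
$\beta(\omega)=\beta(\omega')$.
\end{enumerate}
\end{prop}

Proof. If $\sigma$ contains no vertex of $R$ then the functions (\ref{fan.say}.3)
prove (1). Otherwise $\sigma$ is the cone over a standard simplex. Its vertices are
near, and $\phi$ is injective on those that lie in $R$. So each of its barycentric
coordinates is the restriction of one of the functions (\ref{fan.say}.1--2).

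For (2), note that $\sum_kh_{q_k}\in\Phi$. If this sum vanishes at $\omega$ and
$\omega'$ then the functions (\ref{fan.say}.3) show that $\omega=\omega'$.
If it is positive at both then they lie in cones over standard simplices with near
vertices. On the union of these cones, the functions (\ref{fan.say}.1--2) are
coordinates of $\beta$ and all other coordinates of $\beta$ vanish. \qed

\begin{say}[The variety]\label{variety.say}
Let $C$ be a complex elliptic curve with origin $o$ and $\Gamma\subset C$ a
subgroup of order 5. We use two properties of $C\setminus\Gamma$.
\begin{enumerate}
\item For distinct $c,c'\in\Gamma$ there is a unit $u$ on $C\setminus\Gamma$
with $\ord_cu=1$ and $\ord_{c'}u=0$.
\item $\pic(C\setminus\Gamma)$ contains free abelian groups of every finite rank.
\end{enumerate}
For (1), take $\ddiv u=[c]+[c+2e]-2[c+e]$ where $0\neq e\in\Gamma$ and
$c'\notin\{c+e,c+2e\}$. Property (2) holds since $\pic(C\setminus\Gamma)$ is the
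quotient of $\pic(C)$ by a finitely generated subgroup.

Let $\Psi\subset\ZZ^m\oplus\ZZ^A$ be the subgroup of those $(k_i,n_a)$ for which
$\sum k_ix_i+\sum n_ag_a$ descends. The quotient is torsion free, so by (2) there is
a homomorphism
$$
\ZZ^m\oplus\ZZ^A\to\pic(C\setminus\Gamma)\quad\mbox{with kernel }\Psi .
\eqno{(\ref{variety.say}.3)}
$$
Represent the images of the basis vectors by divisors $\Theta_1,\dots,\Theta_m$ and
$\{\Lambda_a:a\in A\}$ on $C$ that are disjoint from $\Gamma$, and set $\Theta_0:=0$.
After adding to each $\Lambda_a$ a multiple of a general member of $|2o|$, we may
assume that the divisors $\Lambda_a-\Theta_i+a_i[o]$ are all very ample.

Consider the $\PP^m$-bundle
$\operatorname{Proj}_C\operatorname{Sym}\bigl(\bigoplus_i\OO_C(-\Theta_i)\bigr)$.
It is trivialized over a small Zariski neighborhood $U$ of $o$, and a local parameter
$t$ at $o$ gives an \'etale map $U\to\Aff^1$ that vanishes only at $o$.
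We replace $\PP^m\times U$ by $Z\times_{\Aff^1}U$.
The result is a smooth, complete variety of dimension $m+1$ with a morphism
$$
\pi:\bar X\to C .
$$
Each ray of $\Sigma$ gives a divisor on $\bar X$, which we call {\it toric}.
The rays in $(s=0)$ give the coordinate hyperplane bundles $H_0,\dots,H_m$, and the
other rays give the components $E$ of $\pi^{-1}(o)$. The value of a function $g$ on the
primitive generator of the ray of $E$ is denoted by $g(E)$.
The affine coordinates $y_0=1,y_1,\dots,y_m$ of $\PP^m$ are rational functions on
$\bar X$ and
$$
\ddiv y_i=H_i-H_0-\pi^*\Theta_i+\tsum_Ex_i(E)\,E .
$$

For $a\in A$ set
$$
W_a:={\textstyle\bigoplus_{i=0}^m}\,
H^0\bigl(C,\OO_C(\Lambda_a-\Theta_i+a_i[o])\bigr)\cdot y_i .
$$
This is a space of sections of the divisor $H_0+\pi^*\Lambda_a-\sum_Eg_a(E)E$.
It defines an embedding of $\bar X\setminus\pi^{-1}(o)$. Its restriction to
$\pi^{-1}(o)$ is spanned by the sections $t^{-a_i}y_i$.
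If $O_\sigma\subset\pi^{-1}(o)$ is the orbit of a cone $\sigma$, then
$$
t^{-a_i}y_i \mbox{ is }
\begin{cases}
\mbox{nowhere zero on } O_\sigma & \mbox{if } g_a=x_i-a_is \mbox{ on }\sigma,\\
\mbox{identically zero on } O_\sigma & \mbox{otherwise.}
\end{cases}
\eqno{(\ref{variety.say}.4)}
$$
In particular $W_a$ has no base points.

For each $a$ choose $\dim W_a+2m+2$ general elements $\ell_{aj}\in W_a$, with zero
divisors $D_{aj}$. Any $\dim W_a$ of them span $W_a$, and as rational functions
they satisfy
$$
\ddiv\ell_{aj}=D_{aj}-H_0-\pi^*\Lambda_a+\tsum_Eg_a(E)\,E .
$$
Let $B\subset\bar X$ be the sum of the toric divisors, of the fibers
$F_c:=\pi^{-1}(c)$ for $c\in\Gamma\setminus\{o\}$ and of the $D_{aj}$.
By Bertini's theorem the $D_{aj}$ are irreducible and $B$ has simple normal crossings.
We set $X:=\bar X\setminus B$.
\end{say}

\begin{say}[The units]\label{units.say}
The generic fiber of $X\to C$ is the complement of a hyperplane arrangement.
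So every unit on $X$ has the form
$$
f=u\cdot\tprod_iy_i^{k_i}\cdot\tprod_{a,j}\ell_{aj}^{n_{aj}}
\quad\mbox{where}\quad u\in\CC(C)^*.
\eqno{(\ref{units.say}.1)}
$$
Set $n_a:=\sum_jn_{aj}$. Such an $f$ is a unit iff
$\ddiv u=\sum k_i\Theta_i+\sum n_a\Lambda_a$ on $C\setminus\Gamma$.
By (\ref{variety.say}.3), a suitable $u$ exists iff $(k_i,n_a)\in\Psi$.

The order of $f$ is $n_{aj}$ along $D_{aj}$ and $\ord_cu$ along $F_c$.
Its orders along the toric divisors are the values of
$$
g_f:=(\ord_ou)\cdot s+\tsum_ik_ix_i+\tsum_an_ag_a
$$
on the primitive generators of the rays. By (\ref{variety.say}.1) we can change
$\ord_ou$ at will. Therefore
$$
\bigl\{g_f: f\in\OO(X)^*\bigr\}=\Phi .
\eqno{(\ref{units.say}.2)}
$$

Now we group the components of $B$. For a vertex $v$ of $Q$, let $B_v$ be the union
of the toric divisors of those $q_k$ that satisfy $\phi(q_k)=v$.
It is a disjoint union by (\ref{folding.say}.2).
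Each of the other components of $B$ is a divisor $B_v$ by itself.
Thus the toric $B_v$ are indexed by $V^{\rm tor}$. By (\ref{units.say}.2), the group
$M$ of Proposition \ref{embed.prop} is the whole of $\OO(X)^*/\CC^*$.
\end{say}

\begin{say}[The nerve before and after folding]\label{nerve.say}
Let $\tilde K$ be the nerve of the irreducible components of $B$ and $K$ the nerve
of the $B_v$. The faces of $K$ are the images of the faces of $\tilde K$.
By (\ref{fan.say}), $R$ is a full subcomplex of $\tilde K$, and it maps onto $Q$.

Let $z$ be a vertex of $\tilde K$ that is not in $R$. We claim that its neighbors
in $R$ form a short set. If $z$ is toric, this is (\ref{ribbon.say}.1), and the
$F_c$ have no such neighbors. Let $z=D_{aj}$. If the minimum in $g_a(q_l)$ is attained
only once then, by (\ref{variety.say}.4), the linear system $W_a$ maps the divisor
of $q_l$ to a point, so the general member $D_{aj}$ is disjoint from it.
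Thus the claim follows from (\ref{ribbon.say}.2).

Since $\phi$ is injective on short sets, two distinct faces of $\tilde K$ can have
the same image only if both lie in $R$. That is,
$$
K=\tilde K\cup_\phi Q .
\eqno{(\ref{nerve.say}.1)}
$$

Next we prove (\ref{fold.thm}.1). Call the $H_i$ and the $D_{aj}$ {\it horizontal}.
They cut out hyperplanes in general position on each $F_c$ and on the generic fiber.
So every set $\tau$ of at most $m$ horizontal divisors is a face of $\tilde K$.
These faces form a subcomplex $K^0$, which is the $(m-1)$-skeleton of a simplex.

Fix $\tau\in K^0$, possibly empty, and let $S_\tau\subset\bar X$ be the intersection
of its members. Over a small neighborhood $U$ of $o$, the variety $S_\tau$ is smooth
and irreducible, and over $U\setminus\{o\}$ it is a trivial $\PP^{m-|\tau|}$-bundle.
Let $P_\tau$ be the nerve of the nonempty divisors $E\cap S_\tau$, where $E$ runs
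through the components of $\pi^{-1}(o)$.

All nonempty intersections of these divisors are irreducible. Indeed, by transversality
each is the closure of the intersection of an orbit $O_\sigma\subset\pi^{-1}(o)$ with
some of the $D_{aj}$. The subtorus $(t=1)$ of the big torus of $Z$ surjects onto
$O_\sigma$. By (\ref{variety.say}.4), the preimage of our intersection is defined by
linear equations in $y_0,\dots,y_m$, so it is irreducible.

Thus $P_\tau$ is the dual complex of the reduced fiber of $S_\tau$ over $o$. Taking a
common resolution of $S_\tau$ and $\PP^{m-|\tau|}\times U$ over $U$, we see from
(\ref{nerve.defn}) that $P_\tau$ is contractible.

Let $K^+\subset\tilde K$ be the union of the joins $\tau*P_\tau$ for $\tau\in K^0$.
It is obtained from $P_\emptyset$ by attaching $\tau*P_\tau$ along
$\partial\tau*P_\tau$, in order of increasing $|\tau|$. All of these joins are
contractible, hence so is $K^+$.
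The rest of $\tilde K$ consists of the cones $F_c*K^0$ and of some $m$-simplices
with horizontal vertices, all attached along subcomplexes of $K^0\subset K^+$.
So $\tilde K/K^+$ is a wedge of $m$-spheres and of suspensions of $K^0$.
It follows that $\tilde K$ is homotopy equivalent to a bouquet of $m$-spheres.
\end{say}

\begin{say}[Proof of Theorem \ref{fold.thm}]\label{end.say}
It remains to check the three assumptions of Proposition \ref{embed.prop}.
We repeatedly use that a face has at most $m+1$ vertices and that
$\ell_{aj}/\ell_{aj'}$ is a unit with divisor $D_{aj}-D_{aj'}$.

{\it Step} 1. Let $I$ be a face. Its toric vertices come from a cone of $\Sigma$, so by
(\ref{functions.prop}.1) and (\ref{units.say}.2) there is a unit with any given orders
along them. At most one $F_c$ is in $I$, and we correct the order along it by a
unit of $C\setminus\Gamma$ that has order 0 at $o$. Then we correct the orders along
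the $D_{aj}\in I$ by ratios $\ell_{aj}/\ell_{aj'}$ with $D_{aj'}\notin I$.
This proves (\ref{embed.prop}.1).

{\it Step} 2. Assume that $\xi,\xi'$ are supported on faces $I,I'$ and define the same
linear function on $M$. Evaluating it on $\ell_{aj}/\ell_{aj'}$, where
$D_{aj'}\notin I\cup I'$, we see that $\xi$ and $\xi'$ have the same
$D_{aj}$-coordinates.

The toric coordinates of $\xi$ and $\xi'$ are $\beta(\omega)$ and $\beta(\omega')$ for
some $\omega,\omega'\in\Omega$. The value of $\xi$ on a unit $u$ of
$C\setminus\Gamma$ is
$$
s(\omega)\cdot\ord_ou+\tsum_{c\neq o}\,\xi_{F_c}\cdot\ord_cu ,
$$
and at most one of the five coefficients is nonzero. The same holds for $\xi'$.
So (\ref{variety.say}.1) shows that $\xi$ and $\xi'$ have the same $F_c$-coordinates.

It follows that $g_f(\omega)=g_f(\omega')$ for every unit $f$. By
(\ref{units.say}.2) and (\ref{functions.prop}.2) the toric coordinates also agree.
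This proves (\ref{embed.prop}.2).

{\it Step} 3. Let $I$ be a face. For each $a$ fix an index $j(a)$ such that
$D_{a,j(a)}\notin I$. The $\ell_{aj}$ with $D_{aj}\notin I$ span $W_a$. Hence, for every
$\ell\in W_a$, the function $\ell/\ell_{a,j(a)}$ is a linear combination of units that
have order 0 along the members of $I$. If $B_I^\circ$ is disjoint from $\pi^{-1}(o)$
then these functions already embed $B_I^\circ$.

Otherwise $B_I^\circ$ lies in the union of the orbits $O_\sigma\subset\pi^{-1}(o)$ whose
cones map onto the toric part of $I$. Among the above functions on $B_I^\circ$ are
$$
r_{ai}:=t^{-a_i}y_i/\ell_{a,j(a)} .
$$
If there are two such cones $\sigma$ then, by (\ref{nerve.say}.1), both are cones over
simplices of $R$. So they are distinct cones of $\Sigma_0$, and by
(\ref{variety.say}.4) some $r_{ai}$ is identically zero on the part of $B_I^\circ$ in one
orbit and nowhere zero on the part in the other.

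It is thus enough to recover each character of a single orbit $O_\sigma$ on
$B_I^\circ\cap O_\sigma$. A character is a monomial in $t,y_1,\dots,y_m$, given by an
integral linear function $\chi$ that vanishes on $\sigma$. Choose a maximal cone
$\sigma'\supset\sigma$ and indices $i(a)$ such that $g_a=x_{i(a)}-a_{i(a)}s$ on $\sigma'$.
By (\ref{functions.prop}.1) there is a unit $f$ with $g_f=\chi$ on $\sigma'$.
We may assume that in (\ref{units.say}.1) it involves only the forms $\ell_{a,j(a)}$.
Then $f$ has order 0 along the members of $I$, and on $B_I^\circ\cap O_\sigma$ our
monomial is a constant multiple of
$$
f\cdot\tprod_a\, r_{a,i(a)}^{\,n_a}.
$$
Here the $r_{a,i(a)}$ are nowhere zero by (\ref{variety.say}.4).
This proves (\ref{embed.prop}.3).

\medskip

We conclude that $X$ is very affine and sch\"on in its intrinsic torus, and that $L(X)$
is homeomorphic to $K=\tilde K\cup_\phi Q$. The properties of $\tilde K$, $R$ and $Q$
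were proved in (\ref{nerve.say}), (\ref{ribbon.say}) and (\ref{folding.say}). \qed
\end{say}

\begin{say}[Rational examples]\label{rational.say}
We can also run the construction with $C=\PP^1$, a set $\Gamma\ni o$ of three points,
$\Theta_i=0$ and any divisors $\Lambda_a$ of large degree disjoint from $\Gamma$.
Now $g_f$ need not descend for every unit $f$, and $M$ is the proper subgroup
of those units for which it does. The equality (\ref{units.say}.2) holds with $M$ in
place of $\OO(X)^*$, and (\ref{nerve.say}--\ref{end.say}) use only units in $M$.
So the homotopy types $T\vee S^{d-1}\vee\cdots\vee S^{d-1}$ also occur for
sch\"on rational varieties.
\end{say}

\begin{say}[Proof of Theorem \ref{puiseux.thm}]
Set $m:=d$. We may assume that $T$ is a simplicial complex. Place it in some $\RR^r$
with one vertex $v_0$ at the origin and the others at the unit vectors.

First we construct a surjective simplicial map $\psi$ from the standard triangulation
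of $\RR^m$ to $T$ that sends all but finitely many vertices to $v_0$.
For each simplex $\sigma$ of $T$ choose an edge path $u_1,\dots,u_k=v_0$ with
$u_1\in\sigma$, and choose $m$-simplices $\Delta_\sigma\subset\RR^m$ very far from each
other. Map the vertices of $\Delta_\sigma$ onto the vertices of $\sigma$, and the lattice
points at edge distance $j$ from $\Delta_\sigma$ to $u_j$, for $1\leq j\leq k$.
All other lattice points go to $v_0$. By (\ref{hat.say}.1),
$$
\psi=\tsum_bh_b\cdot\psi(b)=\tsum_{a\in A'}\,g_a\cdot n_a
$$
for a finite, nonempty set $A'\subset\ZZ^{m+1}$ and vectors $n_a\in\ZZ^r$ with
$\sum n_a=0$.

Let $t\in\KK$ be the parameter and $(\gamma_{ji})$ an invertible complex matrix of size
$m+1$ with no zero entries. For $a\in A'$ and $0\leq j\leq m$ set
$$
\ell_{aj}:=\tsum_{i=0}^m\gamma_{ji}\,t^{-a_i}z_i ,
$$
and let $X\subset\PP^m_{\KK}$ be the complement of these hyperplanes.
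For each $a$, the ratios $\ell_{aj}/\ell_{a0}$ identify the complement of the
corresponding $m+1$ hyperplanes with a torus. So all the ratios together give a closed
embedding of $X$. We add the $r$ further coordinates $\prod_a\ell_{a0}^{\,n_a}$.

Let $z\in X(\KK)$. A small perturbation does not change the valuations of the
$\ell_{aj}(z)$, so we may assume that every $z_i\neq0$ and that $\val z_0=0$.
Set $x_i:=\val z_i$ and $\epsilon_{aj}:=\val\ell_{aj}(z)-g_a(x)$.
Since $(\gamma_{ji})$ is invertible, $\epsilon$ lies in
$$
{\mathcal E}:=\bigl\{\epsilon:\ {\textstyle\min_j}\,\epsilon_{aj}=0
\mbox{ for every }a\bigr\}.
$$
The image of $z$ in $\trop(X)$ is obtained by applying to $\bigl(\epsilon,\psi(x)\bigr)$
the homeomorphism
$$
{\mathcal E}\times\RR^r\to\RR^{m|A'|}\times\RR^r,\qquad
(\epsilon,y)\mapsto\bigl(\epsilon_{aj}-\epsilon_{a0},\ y+\tsum_a\epsilon_{a0}n_a\bigr).
$$
Thus $\trop(X)$ is homeomorphic to the closure ${\mathcal W}\subset{\mathcal E}\times T$
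of the set of these pairs $\bigl(\epsilon,\psi(x)\bigr)$.

Replace each $z_i$ by $z_i(1+\eta_it^c)$, where $c>0$ is rational and the
$\eta_i\in\CC$ are general. This leaves $x$ unchanged. It adds to $\ell_{aj}(z)$ a term
of valuation $g_a(x)+c$ with general leading coefficient, so it replaces
$\epsilon_{aj}$ by $\min(\epsilon_{aj},c)$. Being closed, ${\mathcal W}$ is stable under
this truncation for every real $c\geq0$. Therefore
$$
(\epsilon,y)\mapsto\bigl(\min(\epsilon_{aj},\,\theta\cdot\max\epsilon),\ y\bigr),
\qquad 1\geq\theta\geq0,
$$
is a deformation retraction of ${\mathcal W}$ onto ${\mathcal W}\cap(\{0\}\times T)$.
Every $x\in\QQ^m$ comes from a point of $X(\KK)$ and $\psi(\QQ^m)$ is dense in $T$.
So this intersection is the whole of $\{0\}\times T$. \qed
\end{say}

\end{document}
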